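\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\eps}{\varepsilon}

\title{Random walks in strongly polynomial\\ sequences of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove structure theorems that hold for every strongly polynomial sequence of graphs, that is, every sequence $(H_{\bk})$ such that $\hom(G,H_{\bk})$ is a polynomial in $\bk=(k_1,\ldots,k_h)$ for each graph $G$. The main one says that no sparse reversible random walk on an induced subgraph of a term can mix in a bounded number of steps. In particular, a large $d$-regular induced subgraph on $m$ vertices with $d\le m^{1-\eps}$ has at least $m^{\delta}$ eigenvalues of absolute value at least $dm^{-\eps}$, where $\delta>0$ depends only on $\eps$ and the sequence. We deduce that in a one-parameter sequence the spectral radius of $H_k$ is attained, up to a factor $k^{o(1)}$, on an almost complete bipartite subgraph. We also solve the classification problem for strongly regular graphs: up to complementation and finitely many exceptions, the only ones that occur as terms of a strongly polynomial sequence are disjoint unions of equal cliques, triangular graphs and rook's graphs.
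\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $(H_{\bk})$ be a sequence of finite simple graphs indexed by all $h$-tuples $\bk$ of positive integers. It is \emph{strongly polynomial} if, for every graph $G$, the number of homomorphisms from $G$ to $H_{\bk}$ is a polynomial $p(G;\bk)$. Each such sequence defines a graph polynomial, in the way that the complete graphs define the chromatic polynomial.

The notion is due to de la Harpe and Jaeger~\cite{dlHJ95}. Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN} extended it to several parameters, gave constructions based on coloured rooted trees, and posed the problem of determining which sequences have this property. They also asked when a given family of graphs can be split into finitely many parts, each contained in a strongly polynomial sequence. Goodall, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{GNO} showed that the earlier constructions are all quantifier-free interpretations in sums of transitive tournaments. They conjectured that, under mild assumptions, there are no other examples, and proved this for sequences of bounded degree.

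The graphs obtained by such interpretations are order-defined in the sense of~\cite{JNOS}, hence semilinear, and they are known to be very unlike random graphs or the graphs of finite geometry~\cite{BCSTT,Tomon}. Those results start from a description of the graphs by coordinates. Much less has been derived from the polynomiality of the homomorphism numbers alone. A particular family can sometimes be ruled out by finding one subgraph count that is not polynomial; see the treatment of Paley graphs by Bogart and Jim\'enez-Salazar~\cite{BJ}. Such a computation depends on the family and on its indexing. It does not tell us, for instance, whether some other pseudorandom graphs, or the strongly regular graphs of some cleverly chosen designs, define a graph polynomial. The purpose of this paper is to answer questions of this kind for all sequences at once.

\subsection{Outline and main results}

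Section~\ref{sec:def} contains definitions and conventions. In Section~\ref{sec:growth} we show that rooted homomorphism numbers in a strongly polynomial sequence span spaces of polynomially bounded dimension (Theorem~\ref{thm:growth}). We then show that this bound survives when divisibility of these numbers by a small prime is adjoined as a new relation (Proposition~\ref{prop:residue}). This gives a class of relations that obeys the bound and is closed under Boolean operations and, approximately, under projection.

Our main result (Theorem~\ref{thm:main}) is proved in Section~\ref{sec:ties}. Consider a reversible random walk, with transition matrix $P$, along the edges of an induced subgraph of some $H_{\bk}$ with $m$ vertices. Suppose that two independent samples from its stationary distribution are adjacent with probability at most $m^{-\alpha}$. Then, for every fixed $L$ and all large $m$,
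$$\tr P^{2L}\ge m^{\delta},$$
where $\delta>0$ depends only on $\alpha$, $L$ and the sequence. So after $L$ steps the walk is still polynomially far from stationary. As a consequence, no strongly polynomial sequence contains arbitrarily large induced $(m,d,\lambda)$-graphs with $1\le d\le m/2$ and $\lambda\le dm^{-\eps}$, incidence graphs of projective planes, or Szemer\'edi--Trotter grids. To our knowledge this is the first structure theorem for arbitrary strongly polynomial sequences.

Section~\ref{sec:appl} has two applications. Theorem~\ref{thm:radius} says that in every one-parameter sequence the spectral radius of $H_k$ is $k^{o(1)}\sqrt{|S||T|}$ for a pair of vertex sets $S,T$ that are almost completely joined. Theorem~\ref{thm:srg} answers the question of~\cite{GGN} completely for strongly regular graphs. A family of them splits into finitely many strongly polynomial subsequences if and only if all but finitely many of its members are of the form $jK_q$, $L(K_q)$ or $L(K_{q,q})$, or complements of these.

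The argument of Section~\ref{sec:ties} is a finite analogue of arguments on weight and triviality in stability theory~\cite{Goode}, and its conclusion may be compared with the absence of pseudoplanes in $\aleph_0$-categorical $\aleph_0$-stable structures~\cite{CHL}. We use no result of model theory, and we assume neither stability nor any symmetry of the graphs.

\section{Definitions}\label{sec:def}

\subsection{Strongly polynomial sequences}

Graphs are finite and simple, $\mathbb{N}=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$, and $\log$ is to base $2$. We write $\hom(G,H)$ for the number of homomorphisms from $G$ to $H$.

\begin{definition}
A sequence $(H_{\bk})$, $\bk\in\mathbb{N}^h$, is \emph{strongly polynomial} if for every graph $G$ there is a polynomial $p(G;\mathbf{x})$ such that $\hom(G,H_{\bk})=p(G;\bk)$ for all $\bk$. The graphs $H_{\bk}$ are its \emph{terms}. A family of graphs is a \emph{strongly polynomial subsequence} if all its members are terms of one strongly polynomial sequence.
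\end{definition}

From now on a strongly polynomial sequence $(H_{\bk})$ is fixed, and all constants may depend on it. Let $\Delta$ be the total degree of $p(K_1;\mathbf{x})$ and put $\|\bk\|=\max_i k_i$. Then $|V(H_{\bk})|\le c_0\|\bk\|^{\Delta}$ for some constant $c_0$. Since $0\le\hom(G,H)\le|V(H)|^{|V(G)|}$, the total degree of $p(G;\mathbf{x})$ is at most $\Delta|V(G)|$. A polynomial of total degree at most $r$ that vanishes on $[r+1]^h$ is zero, and so we have:

\begin{lem}\label{lem:interp}
Consider a linear combination of parameters $\hom(G,\cdot)$ with $|V(G)|\le n$. If it vanishes on every $H_{\bj}$ with $\|\bj\|\le\Delta n+1$, then it vanishes on every term.
\end{lem}

\subsection{Random walks}

A \emph{walk} on a graph $G$ is a symmetric probability distribution $\omega$ on ordered pairs of adjacent vertices. Its stationary distribution is $\pi(x)=\sum_y\omega(x,y)$, and its transition matrix, on the support of $\pi$, is $P(x,y)=\omega(x,y)/\pi(x)$. The uniform distribution $\omega$ gives the simple random walk. The \emph{density} of the walk is
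$$\dens(\omega)=\sum_{(x,y):\;xy\in E(G)}\pi(x)\pi(y),$$
where all edges of $G$ are counted, including those of weight zero. By reversibility,
\begin{equation}\label{eq:trace}
\tr P^{2L}=\sum_{x,y}\pi(x)\pi(y)\left(\frac{P^L(x,y)}{\pi(y)}\right)^2 .
\end{equation}
Thus $\tr P^{2L}-1$ is the mean $\chi^2$-distance from $\pi$ after $L$ steps.

\subsection{Asymptotic conventions}\label{sec:conv}

Most of our proofs consider a sequence of supposed counterexamples. This consists of integers $m=m_i\to\infty$ and terms $H=H^{(i)}$, with vertex set $V$ and adjacency relation $E$, such that $|V|\le m^{O(1)}$. We suppress the index $i$. Every object may depend on $i$ unless it is called \emph{constant}. Lengths of tuples and arities of relations are constant whenever we speak of definable relations or labels.

To avoid passing repeatedly to subsequences, we fix a non-principal ultrafilter on the indices and require statements to hold only for almost all $i$. A quantity $q\ge0$ is \emph{negligible} if $q\le m^{-c}$ for some constant $c>0$. Otherwise it is \emph{substantial}, which means that $q\ge m^{-o(1)}$. A sum of a constant number of negligible quantities is negligible, and a product of a constant number of substantial quantities is substantial.

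\section{Polynomial growth}\label{sec:growth}

\subsection{Induced subgraphs and counting functions}

The first consequence of Lemma~\ref{lem:interp} is that every induced subgraph appears early in the sequence.

\begin{proposition}\label{prop:early}
If a graph on $m$ vertices is an induced subgraph of some term, then it is an induced subgraph of a term with at most $c_0(\Delta m+1)^{\Delta}$ vertices.
\end{proposition}
\begin{proof}
By inclusion--exclusion, the number of its induced copies is a linear combination of parameters $\hom(G,\cdot)$ with $|V(G)|\le m$. Apply Lemma~\ref{lem:interp}.
\end{proof}

We next apply the same lemma to rooted homomorphism numbers. Relations are identified with their indicator functions.

\begin{definition}
Let $\cR$ be a finite set of relations on a finite set $V$. A \emph{counting function of size at most $D$} is a function
$$f(x_1,\ldots,x_n)=\sum_{z_1,\ldots,z_a\in V}\;\prod_{j=1}^{b}R_j(\cdots),\qquad a+b\le D,$$
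where $R_j\in\cR$ and the arguments of $R_j$ are among $x_1,\ldots,x_n,z_1,\ldots,z_a$. We write $\cC(\cR,D)$ for the set of integer linear combinations of such functions.

For non-empty $A\subseteq V$ and $\ell\ge1$, let $U_\ell(\cR,D,A)$ be the rational span of the functions on $V^\ell$ obtained from these by substituting elements of $A$ for all but $\ell$ of the variables $x_j$.
\end{definition}

The empty product is allowed, so constants belong to $\cC(\cR,D)$. Sizes add under multiplication, and summing over a variable increases the size by one. A Boolean combination of $b$ instances of relations in $\cR$ is a multilinear integer polynomial in them, so it belongs to $\cC(\cR,b)$.

There are at least exponentially many expressions of size $D$. The next theorem shows that few of them are linearly independent, and that the exponent of $|A|$ does not depend on $D$. Its proof uses sums of squares, as in the theory of connection matrices~\cite{FLS}. Put
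$$C_\ell=(\ell+1)\Delta+h .$$

\begin{thm}\label{thm:growth}
For every $\ell\ge1$ there is a constant $c_\ell$ such that, in every term and for all $D\ge1$ and $A\neq\emptyset$,
$$\dim U_\ell(\{E\},D,A)\le c_\ell\,(D|A|)^{C_\ell}.$$
\end{thm}
\begin{proof}
List $A$ as a tuple $a$ of length $n=|A|$. Choose a basis $g_1(\cdot,a),\ldots,g_r(\cdot,a)$ of the space, where each $g_j(x,y)$ is a counting function of size at most $D$. Take disjoint $\ell$-tuples of variables $x^1,\ldots,x^n$ and form the $r^n$ expressions
$$g_{j_1}(x^1,y)\,g_{j_2}(x^2,y)\cdots g_{j_n}(x^n,y).$$
They have $(\ell+1)n$ free variables and size at most $nD$, and they can be evaluated in any graph. In the given term they are linearly independent, as we see by putting $y=a$.

Let $F$ be a non-trivial rational combination of them. The sum of $F^2$ over all values of the free variables is a linear combination of parameters $\hom(G,\cdot)$ with $|V(G)|\le(\ell+1+2D)n$. It is non-zero on the given term. By Lemma~\ref{lem:interp}, $F$ is not identically zero on some $H_{\bj}$ with $\|\bj\|\le M$, where $M=\Delta(\ell+1+2D)n+1$. So evaluation on these $M^h$ graphs is injective on a space of dimension $r^n$, and
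$$r^n\le M^h\,(c_0M^{\Delta})^{(\ell+1)n}.$$
Taking $n$th roots gives $r\le c_0^{\ell+1}M^{C_\ell}$.
\end{proof}

\subsection{Residues}\label{sec:residues}

We shall need to say that a configuration exists, and then to negate this statement inside a further count. Theorem~\ref{thm:growth} does not allow this, because the indicator of $\{g=0\}$ need not be a combination of small counting functions when $g$ is one. We use divisibility of $g$ by a small prime as a substitute for its vanishing. For the rest of this section the conventions of Section~\ref{sec:conv} are in force.

\begin{definition}
A set $\cR$ of a constant number of relations on $V$ is \emph{moderate} if for every constant $\ell$ there is a constant $b$ such that, for all $D\ge1$ and $A\ne\emptyset$,
$$\dim U_\ell(\cR,D,A)\le(D\log m)^b\,|A|^{C_\ell}.$$
\end{definition}

By Theorem~\ref{thm:growth}, $\{E\}$ is moderate. The next proof combines modulus-amplifying polynomials, as used in circuit complexity~\cite{BT}, with a $p$-adic determinant argument in the manner of~\cite{HB}.

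\begin{proposition}\label{prop:residue}
Let $\cR$ be moderate, let $g\in\cC(\cR,D_0)$ with $D_0\ge1$ constant, and let $p\le(\log m)^{O(1)}$ be a prime. Let $R$ be the relation $p\nmid g$. Then $\cR\cup\{R\}$ is moderate.
\end{proposition}
\begin{proof}
Fix $\ell$, $D$ and $A$. Put $N=|V|$ and $r=\lceil(2D+2\ell)\log N\rceil+3$. By Fermat's little theorem,
$$1-\bigl(1-g^{(p-1)r}\bigr)^r\equiv R\pmod{p^r}.$$
Substitute the left-hand side for each occurrence of $R$. This shows that every counting function over $\cR\cup\{R\}$ of size at most $D$ is congruent modulo $p^r$ to a member of $\cC(\cR,D')$, where $D'=DD_0\,p\,r^2\le(D\log m)^{O(1)}$.

Let $\rho=\dim U_\ell(\cR,D',A)$, so that $1\le\rho\le N^\ell$. Take any $2\rho$ counting functions over $\cR\cup\{R\}$ of size at most $D$, with parameters from $A$, and evaluate them at any $2\rho$ points of $V^\ell$. The resulting matrix has the form $M=M_1+p^rM_2$, where $M_1$ and $M_2$ are integer matrices and $M_1$ has rank at most $\rho$. Expand $\det M$ by linearity in the rows. Every non-zero term uses at least $\rho$ rows of $p^rM_2$, so $p^{r\rho}$ divides $\det M$. The entries of $M$ lie between $0$ and $N^D$, so
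$$|\det M|\le(2\rho N^D)^{2\rho}\le\bigl(4N^{2D+2\ell}\bigr)^{\rho}<p^{r\rho}.$$
Hence $\det M=0$. It follows that $\dim U_\ell(\cR\cup\{R\},D,A)<2\rho$, and this is at most $(D\log m)^{O(1)}|A|^{C_\ell}$.
\end{proof}

\begin{definition}
A set of relations is \emph{admissible} if it is obtained from $\{E\}$ by a constant number of the extensions described in Proposition~\ref{prop:residue}. A relation is \emph{definable} if it is a Boolean combination of a constant number of instances of relations from an admissible set, the arguments being variables or elements of $V$.
\end{definition}

Admissible sets are moderate, and the union of two admissible sets is admissible. Definable relations are therefore closed under Boolean operations and under substitution of elements for variables. Projections can be approximated from the inside, as follows. Here and below, $x,y,z,u$ may denote tuples.

\begin{lem}\label{lem:exists}
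Let $\psi(x,y)$ be definable and let $Y$ be a random value of $y$. There is a definable $\varphi(y)$ that implies $\exists x\,\psi(x,y)$ and satisfies
$$\Pr[\varphi(Y)]\ge\tfrac12\Pr[\exists x\,\psi(x,Y)].$$
\end{lem}
\begin{proof}
Let $x$ have length $\ell$ and put $g(y)=\sum_x\psi(x,y)$. If $g(y)\neq0$, then $g(y)$ has at most $\ell\log|V|$ prime divisors. By averaging, one of the first $2\lceil\ell\log|V|\rceil+2$ primes, say $p$, satisfies $\Pr[p\nmid g(Y)]\ge\frac12\Pr[g(Y)\ne0]$. We have $p\le(\log m)^{O(1)}$. Let $\varphi(y)$ be the relation $p\nmid g(y)$. To see that it is definable, treat the elements of $V$ occurring in $\psi$ as further variables of $g$, adjoin the new relation, and substitute them back.
\end{proof}

\subsection{Partitions and projections}

The next lemma is a standard consequence of polynomial growth; compare \cite{Dudley} and~\cite{CW}.

\begin{lem}\label{lem:partition}
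Let $\varphi(y,z)$ be definable. There is a constant $b$ such that the following hold for every $0<\eps<1$ and every random value $Y$ of $y$.
\begin{itemize}
\item[(i)] There is a list $z_1,\ldots,z_T$ with $T\le(\eps^{-1}\log m)^b$ such that every $z$ satisfies $\Pr[\varphi(Y,z)\neq\varphi(Y,z_j)]\le\eps/2$ for some $j$.
\item[(ii)] The values of $y$ can be partitioned into at most $(\eps^{-1}\log m)^b$ cells with the following property. If $Y'$ is a conditionally independent copy of $Y$ given its cell, then $\Pr[\varphi(Y,z)\ne\varphi(Y',z)]\le\eps$ for every $z$.
\end{itemize}
\end{lem}
\begin{proof}
Any $n$ values of $z$ partition the values of $y$ into classes according to the truth values of $\varphi$. The indicators of these classes are linearly independent. They lie in a space $U_\ell(\cR,D,A)$ with $\cR$ moderate and $D,|A|=O(n)$. So there are at most $(n\log m)^{O(1)}$ classes. The same holds with the roles of $y$ and $z$ exchanged.

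Choose a maximal list $z_1,\ldots,z_T$ such that $\Pr[\varphi(Y,z_j)\ne\varphi(Y,z_{j'})]>\eps/2$ for $j\neq j'$. With positive probability, $n=\lceil4\eps^{-1}\ln T\rceil+1$ independent samples of $Y$ distinguish every pair in the list. Hence $T\le(n\log m)^{O(1)}$. Since $T\le|V|^{O(1)}$, we have $n=O(\eps^{-1}\log m)$, and (i) follows.

For (ii), take as cells the classes determined by $z_1,\ldots,z_T$. Given $z$, choose $z_j$ as in (i). We always have $\varphi(Y,z_j)=\varphi(Y',z_j)$, and $Y'$ has the same distribution as $Y$. This gives the bound $\eps$.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $S,T\subseteq V$ be non-empty, and suppose that every vertex of $T$ has at least $\beta|S|$ neighbours in $S$, where $\beta$ is substantial. Then there are $S'\subseteq S$ and $T'\subseteq T$, with $|S'|/|S|$ and $|T'|/|T|$ substantial, such that every vertex of $T'$ has at least $(1-1/\log m)|S'|$ neighbours in $S'$.
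\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:partition}(i) to $E$, with $Y$ uniform on $S$ and $\eps=\beta/\log m$. We obtain $T'\subseteq T$ with $|T'|/|T|$ substantial, such that the neighbourhoods in $S$ of any two of its members differ in at most $\eps|S|$ vertices. Let $S'$ be one of these neighbourhoods.
\end{proof}

We now give the estimate in which the exponent $C_\ell$ matters. We state it first for arbitrary functions, since it will be used again in Section~\ref{sec:srg}.

\begin{lem}\label{lem:grid}
Let $f(x,y_1,\ldots,y_s)$ be a rational-valued function on a product of finite sets, and let $Y_1,\ldots,Y_s$ be independent random values of $y_1,\ldots,y_s$. Suppose that
\begin{itemize}
\item[(i)] for each $j$ and all values of the variables other than $y_j$, substituting $Y_j$ for $y_j$ makes $f$ non-zero with probability at most $\eps$;
\item[(ii)] whenever each $y_j$ is restricted to at most $n$ values, the resulting functions $f(\cdot,y_1,\ldots,y_s)$ span a space of dimension at most $\rho$.
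\end{itemize}
Then $\Pr[\exists x\; f(x,Y_1,\ldots,Y_s)\ne0]\le\rho n^{-s}+\eps n^s$.
\end{lem}
\begin{proof}
Call this probability $q$. For each $y=(y_1,\ldots,y_s)$ for which it is possible, fix $x(y)$ with $f(x(y),y)\ne0$. Take $n$ independent samples of each $Y_j$, and for $\mathbf{a}\in[n]^s$ let $Y^{\mathbf{a}}$ be the corresponding $s$-tuple of samples. Call $\mathbf{a}$ good if $x(Y^{\mathbf{a}})$ exists and $f(x(Y^{\mathbf{a}}),Y^{\mathbf{b}})=0$ for all $\mathbf{b}\ne\mathbf{a}$.

If $b_j\ne a_j$, then the $j$th coordinate of $Y^{\mathbf{b}}$ is independent of $Y^{\mathbf{a}}$ and the other coordinates of $Y^{\mathbf{b}}$ taken together. By (i), each $\mathbf{a}$ is therefore good with probability at least $q-\eps n^s$. The functions $f(\cdot,Y^{\mathbf{a}})$ with $\mathbf{a}$ good are linearly independent. Hence $n^s(q-\eps n^s)\le\rho$.
\end{proof}

Given a distribution for a variable $y$, we call a relation \emph{thin in $y$} if the maximum, over all values of its other variables, of the probability that it holds is negligible.

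\begin{corollary}\label{cor:project}
Let $\psi(x,u,y_1,\ldots,y_s)$ be definable, where $x$ has length $\ell$ and $s>C_\ell$. Let $Y_1,\ldots,Y_s$ be independent, and suppose that $\psi$ is thin in each $y_j$ for the distribution of $Y_j$. Then $\max_u\Pr[\exists x\,\psi(x,u,Y_1,\ldots,Y_s)]$ is negligible.
\end{corollary}
\begin{proof}
Fix a maximizing $u$. Condition (i) of Lemma~\ref{lem:grid} holds with $\eps=m^{-c}$ for some constant $c>0$. Take $n=\lceil m^{c/2s}\rceil$. Since admissible sets are moderate, condition (ii) holds with $\rho=(\log m)^{O(1)}n^{C_\ell}$.
\end{proof}

\section{Tied variables and branching walks}\label{sec:ties}

This section contains the proof of the main theorem. We introduce a notion of dependence between random variables that takes account only of what definable relations can detect. We show that minimal dependent families have bounded size, and that dependence spreads along a branching random walk. Together these two facts prevent the walk from mixing.

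\subsection{Tied families}

We keep the conventions of Section~\ref{sec:conv}. A \emph{family} is a list $(X_j)$ of a constant number of jointly distributed random variables, each taking finitely many values. A \emph{labelling} of it is a list $Y=(Y_j)$ of random tuples $Y_j\in V^{\ell_j}$, with $\ell_j\ge0$ constant, such that given the family the $Y_j$ are independent and the distribution of $Y_j$ depends only on $X_j$. In other words, each label is computed from its own variable by an arbitrary randomized rule.

We write $Y^*=(Y_j^*)$ for a list in which $Y_j^*$ has the distribution of $Y_j$, and the entries are independent of each other and of everything else.

\begin{definition}
A family is \emph{tied} if there are a labelling $Y$ and a definable relation $\varphi$ such that $\Pr[\varphi(Y)]$ is substantial and $\Pr[\varphi(Y^*)]$ is negligible. The pair $(Y,\varphi)$ is then a \emph{witness}. A family that is not tied is \emph{free}. A \emph{circuit} is a tied family all of whose proper subfamilies are free.
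\end{definition}

These notions depend only on the joint distribution of the family. A family with at most one member is free, and every tied family contains a circuit.

\begin{lem}\label{lem:fubini}
Let $Y$ be a labelling of a free family, let $W$ be a random tuple independent of $(Y,Y^*)$, and let $\varphi$ be definable. If $\Pr[\varphi(Y^*,W)]$ is negligible, then so is $\Pr[\varphi(Y,W)]$.
\end{lem}
\begin{proof}
Suppose that $\Pr[\varphi(Y^*,W)]\le m^{-2c}$, and let $B$ be the set of tuples $w$ with $\Pr[\varphi(Y^*,w)]\le m^{-c}$. By Markov's inequality, $\Pr[W\notin B]\le m^{-c}$. Choose $w\in B$ to maximize $\Pr[\varphi(Y,w)]$. Since $\varphi(\cdot,w)$ is definable and the family is free, this maximum is negligible.
\end{proof}

A witness is small only on average, whereas Corollary~\ref{cor:project} requires a relation that is small for every value of the other variables. We achieve this by adding to each label a nearby tuple at which the relation fails.

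\begin{lem}\label{lem:thin}
Let $(X_0,\ldots,X_s)$ be a circuit with witness $(Y,\varphi)$. There are a labelling $(Y_0,Z_1,\ldots,Z_s)$, in which $Y_0$ is unchanged, and a definable relation $\psi(y_0,z_1,\ldots,z_s)$ such that $\Pr[\psi(Y_0,Z_1,\ldots,Z_s)]$ is substantial and $\psi$ is thin in each $z_j$ for the distribution of $Z_j$.
\end{lem}
\begin{proof}
Fix $j\in[s]$, and write $\varphi_j(y;y')$ for $\varphi(y)$ with $y_j$ replaced by $y'$. The family without $X_j$ is free. By Lemma~\ref{lem:fubini} with $W=Y_j^*$, there is a constant $c>0$ such that
$$\Pr[\varphi_j(Y;Y_j^*)]\le m^{-3c}.$$
Apply Lemma~\ref{lem:partition}(ii) to $\varphi$ and $Y_j$, with all the other variables in the role of $z$. Choose a negligible $\eps_j$ that is large enough for there to be at most $m^{c}$ cells. Using fresh randomness, draw $Y_j'$ from the distribution of $Y_j$ conditioned on the cell in which $Y_j$ lies.

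The cells of probability less than $m^{-2c}$ have total probability at most $m^{-c}$. If $Y_j$ lies in any other cell, then the conditional distribution of $Y_j'$ given $Y$ is at most $m^{2c}$ times the distribution of $Y_j^*$. Therefore
\begin{equation}\label{eq:copy}
\Pr[\varphi_j(Y;Y_j')]\le m^{-c}+m^{2c}m^{-3c}=2m^{-c}.
\end{equation}

Do this for every $j\in[s]$. Put $Z_j=(Y_j,Y_j')$ and $z_j=(y_j,y_j')$, and let $\psi$ be
$$\varphi(y)\wedge\bigwedge_{j=1}^s\neg\varphi_j(y;y_j').$$
By~\eqref{eq:copy}, $\psi$ holds with substantial probability. When all variables except $z_j$ are fixed, $\psi$ implies that one fixed instance of $\varphi$ separates $y_j$ from $y_j'$. This has probability at most $\eps_j$.
\end{proof}

\begin{proposition}\label{prop:circuit}
Every circuit has at most $C_1+1$ members.
\end{proposition}
\begin{proof}
Suppose that $(X_0,\ldots,X_s)$ is a circuit with $s>C_1$. Choose a witness in which the length of $Y_0$ is as small as possible. This length is positive, because $(X_1,\ldots,X_s)$ is free. Write $y_0=(x,u)$, where $x$ is a single variable, and let $U$ be $Y_0$ without its first entry.

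Take $\psi$ and $Z_1,\ldots,Z_s$ from Lemma~\ref{lem:thin}. Lemma~\ref{lem:exists} gives a definable relation $\varphi'(u,z_1,\ldots,z_s)$ that implies $\exists x\,\psi$ and holds at $(U,Z_1,\ldots,Z_s)$ with substantial probability. By Corollary~\ref{cor:project}, it holds at $(U^*,Z_1^*,\ldots,Z_s^*)$ with negligible probability. This is a witness with a shorter label on $X_0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:copies}
Let $(X_0,\ldots,X_s)$ be a circuit. There is a constant $w$ with the following property. If $(X_1^t,\ldots,X_s^t)$, $t\in[w]$, are conditionally independent copies of $(X_1,\ldots,X_s)$ given $X_0$, then the family $(X_j^t:j\in[s],\,t\in[w])$ is tied.
\end{proposition}
\begin{proof}
Take $\psi$ and $(Y_0,Z_1,\ldots,Z_s)$ from Lemma~\ref{lem:thin}, and let $\gamma$ be the substantial probability with which $\psi$ holds. Let $\ell\ge1$ be the length of $Y_0$ and put $w=C_\ell+1$. Give $X_j^t$ a label $Z_j^t$ by the rule that produces $Z_j$ from $X_j$, and let
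$$\Psi=\bigwedge_{t=1}^w\psi(y_0,z_1^t,\ldots,z_s^t).$$
Given $(X_0,Y_0)$, the $w$ events $\psi(Y_0,Z_1^t,\ldots,Z_s^t)$ are independent and equally likely. By Jensen's inequality they all hold with probability at least $\gamma^w$. So $\exists y_0\,\Psi$ holds at the labels $(Z_j^t)$ with substantial probability.

The relation $\Psi$ is thin in each of the $w$ variables $z_1^1,\ldots,z_1^w$. Apply Corollary~\ref{cor:project} with $x=y_0$ and with the remaining variables $z_j^t$ as $u$. It shows that $\exists y_0\,\Psi$ has negligible probability when all the labels are independent. Lemma~\ref{lem:exists} now supplies a witness.
\end{proof}

\subsection{Branching walks}

\begin{thm}\label{thm:main}
Let $(H_{\bk})$ be a strongly polynomial sequence. For all $\alpha>0$ and $L\in\mathbb{N}$ there are $\delta>0$ and $m_0$ such that the following holds for every $m\ge m_0$. If $G$ is an induced subgraph of a term and has at most $m$ vertices, then every walk on $G$ of density at most $m^{-\alpha}$ satisfies
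$$\tr P^{2L}\ge m^{\delta}.$$
\end{thm}
\begin{proof}
If the theorem fails for some $\alpha$ and $L$, there is a sequence of graphs $G$ and walks with $m\to\infty$, density at most $m^{-\alpha}$, and $\tr P^{2L}\le m^{o(1)}$. By Proposition~\ref{prop:early} we may regard $G$ as an induced subgraph of a term with $m^{O(1)}$ vertices. We are then in the setting of Section~\ref{sec:conv}.

Let $\mathbb{T}$ be the tree in which every node has countably infinite degree. A \emph{branch} at a node $v$ is a component of $\mathbb{T}-v$. Choose a root, give it a vertex of $G$ with distribution $\pi$, and move away from the root by independent steps of $P$. This assigns a random vertex $X_v$ to each node $v$. By reversibility the joint distribution does not depend on the root, so it is invariant under automorphisms of $\mathbb{T}$. Given $X_v$, the variables in different branches at $v$ are independent.

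A finite set $S$ of nodes is called tied, free or a circuit according as the family $(X_v:v\in S)$ is. We prove that circuits have bounded diameter, and then that they have unbounded diameter.

\medskip\noindent
\emph{Step 1. Two nodes at distance $L$ form a free set.}
Consider a labelling of the two nodes and a definable relation $\varphi$. Let $q(x,y)\in[0,1]$ be the probability that $\varphi$ holds, given that the nodes carry the vertices $x$ and $y$. By~\eqref{eq:trace} and the Cauchy--Schwarz inequality,
$$\Bigl(\sum_{x,y}\pi(x)P^L(x,y)q(x,y)\Bigr)^2\le\tr P^{2L}\cdot\sum_{x,y}\pi(x)\pi(y)q(x,y).$$
That is, $\Pr[\varphi(Y)]^2\le m^{o(1)}\Pr[\varphi(Y^*)]$. So there is no witness.

\medskip\noindent
\emph{Step 2. Every circuit has diameter less than $2(C_1+1)L$.}
Let $S$ be a circuit with witness $(Y,\varphi)$, and let $\mathbb{T}_S$ be the smallest subtree containing $S$. Call a path in $\mathbb{T}_S$ \emph{bare} if its interior nodes lie outside $S$ and have degree $2$ in $\mathbb{T}_S$.

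Suppose there is a bare path of length $L$, with ends $v_1$ and $v_2$. It divides $S$ into non-empty sets $S_1$ and $S_2$, lying on the sides of $v_1$ and $v_2$ respectively. Both sets are free. For $j=1,2$ let $W_j$ be the concatenation of the labels on $S_j$. By the independence of branches, $(W_1,W_2)$ is a labelling of $(X_{v_1},X_{v_2})$. Applying Lemma~\ref{lem:fubini} first to $S_1$ and then to $S_2$, we find that $\Pr[\varphi(W_1^*,W_2^*)]$ is negligible. So $\{v_1,v_2\}$ is tied, contrary to Step~1.

All leaves of $\mathbb{T}_S$ belong to $S$, so $\mathbb{T}_S$ is a union of fewer than $2|S|$ bare paths. Each has length less than $L$, and $|S|\le C_1+1$ by Proposition~\ref{prop:circuit}. This gives the bound.

\medskip\noindent
\emph{Step 3. For every $r\ge1$ there is a circuit $\{v\}\cup K$ such that $K$ is non-empty, lies in one branch at $v$, and is at distance at least $r$ from $v$.}
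For $r=1$ take the two ends of an edge of $\mathbb{T}$, label each node by its own vertex, and let $\varphi=E$. The two vertices are always adjacent. Since $G$ is an induced subgraph, independent copies of them are adjacent with probability at most $m^{-\alpha}$.

Now let $\{v\}\cup K$ be such a circuit for $r$, and let $w$ be given by Proposition~\ref{prop:copies} with $X_0=X_v$. Take images $K^1,\ldots,K^w$ of $K$, lying in distinct branches at $v$, under automorphisms that fix $v$. They carry conditionally independent copies of the variables on $K$, given $X_v$. So their union is tied, and contains a circuit $S$. Every subset of a single $K^t$ is free, so $S$ meets at least two of the sets $K^t$. We may assume that
$$S_1=S\cap K^1\quad\text{and}\quad S_2=S\setminus K^1$$
are both non-empty. They, and all their subsets, are free.

Let $v'$ be the neighbour of $v$ in the branch containing $K^1$. The edge $vv'$ separates $S_1$ from $S_2$. Take a witness $(Y,\varphi)$ for $S$, and regard the concatenation of the labels on $S_1$ as a single label of $X_{v'}$. Together with the labels on $S_2$, it forms a labelling of $\{v'\}\cup S_2$. By Lemma~\ref{lem:fubini} applied to $S_1$, the relation $\varphi$ has negligible probability when this label and those on $S_2$ are all independent. Hence $\{v'\}\cup S_2$ is tied.

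A circuit inside this set must contain $v'$, so it has the form $\{v'\}\cup K'$ with $\emptyset\ne K'\subseteq S_2$. The set $K'$ lies in the branch at $v'$ that contains $v$, at distance at least $r+1$ from $v'$. This completes the induction.

\medskip
For $r=2(C_1+1)L$, Step~3 contradicts Step~2.
\end{proof}

For regular graphs the theorem can be read off the adjacency spectrum. Eigenvalues are counted with multiplicity.

\begin{corollary}\label{cor:spectrum}
For every $\eps>0$ there are $\delta>0$ and $m_0$ such that every $d$-regular induced subgraph $G$ of a term, with $m\ge m_0$ vertices and $d\ge1$, has the following properties.
\begin{itemize}
\item[(i)] If $d\le m^{1-\eps}$, then at least $m^\delta$ eigenvalues of $G$ have absolute value at least $dm^{-\eps}$.
\item[(ii)] If $d\le m/2$, then at least two eigenvalues of $G$ have absolute value at least $dm^{-\eps}$.
\end{itemize}
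\end{corollary}
\begin{proof}
(i) Apply Theorem~\ref{thm:main} to the simple random walk, which has density $d/m$, with $\alpha=\eps$ and $L\ge1/(2\eps)$. The eigenvalues of absolute value less than $dm^{-\eps}$ contribute at most $1$ to $\tr P^{2L}$.

(ii) Take a sequence of counterexamples, embedded in terms by Proposition~\ref{prop:early}. By (i), $d/m$ is substantial. Corollary~\ref{cor:dense} with $S=T=V(G)$ gives sets $S',T'$ of size at least $m^{1-o(1)}$ such that $(1-o(1))|S'||T'|$ pairs in $S'\times T'$ are adjacent. But by the expander mixing lemma the number of such pairs is at most
$$\tfrac12|S'||T'|+m^{1-\eps}\sqrt{|S'||T'|}=\bigl(\tfrac12+o(1)\bigr)|S'||T'|.\qedhere$$
\end{proof}

\subsection{Examples}

\begin{example}
The rook's graph $L(K_{k,k})$ has $k^2$ vertices, valency $2k-2$, and the eigenvalue $k-2$ with multiplicity $2k-2$. Its walk fails to mix because it stays in one row for $L$ steps with probability about $2^{-L}$. The disjoint union of $k$ cliques of size $k^t$ has $m=k^{t+1}$ vertices, density about $1/k$, and just $k$ large eigenvalues. So a power of $m$ is the correct form of the bound in Theorem~\ref{thm:main}, and $\delta$ cannot in general exceed $\alpha$.
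\end{example}

\begin{example}
The incidence graph of a projective plane of order $q$ has the simple eigenvalues $\pm(q+1)$, and its other eigenvalues are $\pm\sqrt q$. By Corollary~\ref{cor:spectrum}(i), only finitely many of these graphs are induced subgraphs of the terms of a given strongly polynomial sequence. These graphs have VC-dimension $2$, so bounds on the number of neighbourhoods alone do not exclude them.
\end{example}

\begin{example}
Consider the incidence graph between the points of $[q]\times[2q^2]$ and the lines $y=ax+b$ with $(a,b)\in[q]\times[q^2]$. It has $3q^3$ vertices, $q^4$ edges and maximum degree $q$. Repeatedly deleting vertices of degree less than $q/6$ leaves at least $q^4/2$ edges. The simple random walk on what remains has density at most $q^{-2}$.

A closed walk of length $6$ from a given point is determined by three slopes $a_1,a_2,a_3$ and two horizontal displacements $t_1,t_2$, subject to
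$$(a_1-a_3)t_1+(a_2-a_3)t_2=0.$$
By the divisor bound there are at most $q^{3+o(1)}$ choices. So there are at most $q^{6+o(1)}$ closed walks of length $6$ in all, and $\tr P^6\le q^{o(1)}$. By Theorem~\ref{thm:main}, only finitely many of these semialgebraic graphs are induced subgraphs of the terms of a given strongly polynomial sequence.
\end{example}

\section{Spectral radius and strongly regular graphs}\label{sec:appl}

\subsection{Spectral radius}

Let $\lambda(H)$ be the largest adjacency eigenvalue of $H$, and let $e(S,T)$ be the number of adjacent pairs in $S\times T$. We always have $\lambda(H)\ge e(S,T)/\sqrt{|S||T|}$. In a general graph, almost completely joined pairs $S,T$ may fall far short of this bound. In the incidence graph of a projective plane of order $q$, for instance, they have $|S||T|=O(q)$, while $\lambda^2=(q+1)^2$. In a strongly polynomial sequence this cannot happen.

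\begin{thm}\label{thm:radius}
Let $(H_k)$, $k\in\mathbb{N}$, be a strongly polynomial sequence whose terms are not all edgeless. There are an integer $\sigma\ge0$ and sets $S_k,T_k\subseteq V(H_k)$ such that, as $k\to\infty$,
$$\lambda(H_k)^2=k^{\sigma+o(1)},\qquad|S_k||T_k|=k^{\sigma+o(1)},\qquad e(S_k,T_k)=(1-o(1))|S_k||T_k|.$$
\end{thm}
\begin{proof}
Let $A$ be the adjacency matrix of $H_k$, and write $\lambda=\lambda(H_k)$ and $N=|V(H_k)|$. For $\ell\ge2$, the number $\tr A^{2\ell}$ counts homomorphisms from a cycle, so it is a non-zero polynomial in $k$ of degree at most $2\ell\Delta$. By the Cauchy--Schwarz inequality these degrees form a convex sequence. Their differences are thus bounded non-decreasing integers. So there are integers $a,\sigma,L$ such that the degree equals $a+\sigma\ell$ for all $\ell\ge L$.

Since $\lambda^{2\ell}\le\tr A^{2\ell}\le N\lambda^{2\ell}$ for every $\ell$, we have $\lambda^2=k^{\sigma+o(1)}$. Also $\sigma\geq 0$, because $\lambda\ge1$ for large $k$. With $B=A^2/\lambda^2$ it follows that
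\begin{equation}\label{eq:stable}
\tr B^\ell=k^{a+o(1)}\qquad\text{for each fixed }\ell\ge L.
\end{equation}

We use the conventions of Section~\ref{sec:conv} with index $k$, with $m=k^{\Delta+1}$, and with an arbitrary non-principal ultrafilter. It suffices to find $S',T'$ such that $|S'||T'|/\lambda^2$ is substantial and $e(S',T')\ge(1-1/\log m)|S'||T'|$. Indeed, since the ultrafilter is arbitrary, the largest value of $|S'||T'|$ over pairs of this density is then at least $k^{\sigma-o(1)}$ in the ordinary sense. It is also at most $(1+o(1))\lambda^2$.

We first find a set that carries most of the spectral radius but few closed walks. Put $K=B^L$. This matrix is positive semidefinite, has non-negative entries, and has operator norm $1$. By~\eqref{eq:stable}, $\gamma=\tr B^{2L+1}/\tr K$ is substantial. Let $\eta=\gamma/4$ and $u_x=\sqrt{K_{xx}}$. Obtain $K'$ from $K$ by replacing with zero every entry for which $K_{xz}<\eta u_xu_z$. In the Frobenius norm,
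$$\|K-K'\|_F^2\le\eta\sum_{x,z}K_{xz}u_xu_z\le\eta\tr K,\qquad\|K'\|_F^2\le\tr K^2\le\tr K .$$
Moreover $\|AK\|_F^2=\lambda^2\gamma\tr K$. The triangle inequality gives
$$\|AK'\|_F\ge\lambda(\sqrt\gamma-\sqrt\eta)\sqrt{\tr K}=\lambda\sqrt{\eta\tr K}\ge\lambda\sqrt\eta\,\|K'\|_F .$$
So some non-zero column $v$ of $K'$, say column $z$, satisfies $\|Av\|\ge\lambda\sqrt\eta\,\|v\|$. Its support $S_0$ satisfies
\begin{equation}\label{eq:local}
\sum_{x\in S_0}K_{xx}\le\eta^{-2}\sum_x\frac{K_{xz}^2}{K_{zz}}=\eta^{-2}\,\frac{(K^2)_{zz}}{K_{zz}}\le\eta^{-2}.
\end{equation}

We next pass from vectors to sets, as in~\cite{BN}. Let $v_1\ge\cdots\ge v_N\ge v_{N+1}=0$ be the entries of a non-negative unit vector. The vector is a non-negative combination of normalized indicator vectors of subsets of its support, and the coefficients sum to
$$\sum_j\sqrt j\,(v_j-v_{j+1})\le\sum_jv_j/\sqrt j\le\sqrt{1+\ln N}.$$
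Apply this to $v/\|v\|$ and to $Av/\|Av\|$. We obtain non-empty sets $S_1\subseteq S_0$ and $T_1$ for which $e(S_1,T_1)/(\lambda\sqrt{|S_1||T_1|})$ is substantial.

Form the bipartite graph between disjoint copies of $S_1$ and $T_1$. Repeatedly delete any vertex whose degree is less than a quarter of the original average degree on its side. At most half the edges are lost. There remains a bipartite graph $G$ with sides $S,T$, whose minimum degrees $d_S,d_T$ on the two sides make $d_Sd_T/\lambda^2$ substantial. By~\eqref{eq:local}, the simple random walk on $G$ satisfies
$$\tr P^{2L}\le\frac{2\sum_{x\in S}(A^{2L})_{xx}}{(d_Sd_T)^L}\le2\eta^{-2}\Bigl(\frac{\lambda^2}{d_Sd_T}\Bigr)^L\le m^{o(1)}.$$

Now $G$ is an induced subgraph of the categorical product $H_k\times K_2$, and these products form a strongly polynomial sequence. By Theorem~\ref{thm:main} the density of the walk is substantial. Let $M$ be the $S\times T$ submatrix of $A$. Since $e(S,T)^2\ge d_Sd_T|S||T|$, the density equals
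$$\frac{(M\mathbf{1})^{\top}M\,(M^{\top}\mathbf{1})}{2e(S,T)^2}\le\frac{\lambda^3\sqrt{|S||T|}}{d_Sd_T|S||T|}.$$
Hence $|S||T|\le\lambda^2m^{o(1)}$. So the product of $d_T/|S|$ and $d_S/|T|$ is substantial. Both factors are at most $1$, so each is substantial. As $|S||T|\ge d_Sd_T$, Corollary~\ref{cor:dense} yields the required $S'$ and $T'$.
\end{proof}

The theorem constrains the degrees of the graph polynomials themselves.

\begin{corollary}
Let $(H_k)$ and $\sigma$ be as in Theorem~\ref{thm:radius}.
\begin{itemize}
\item[(i)] If $G$ is a Hamiltonian bipartite graph on $2\ell$ vertices, then $\sigma\ell\le\deg p(G;x)\le\sigma\ell+\Delta$.
\item[(ii)] If each $H_k$ is vertex-transitive, of valency $d_k$, then every connected bipartite graph $G$ satisfies $p(G;k)=\Theta\bigl(|V(H_k)|\,d_k^{|V(G)|-1}\bigr)$.
\item[(iii)] If each $H_k$ is regular and some $K_{t,t}$ is a subgraph of no term, then the valencies are bounded.
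\end{itemize}
\end{corollary}
\begin{proof}
For a fixed bipartite graph $G$, almost all maps that send its two sides into $S_k$ and $T_k$ are homomorphisms. This gives the lower bound in (i). The upper bound follows from $\hom(G,H_k)\le\tr A^{2\ell}\le N\lambda^{2\ell}$.

If $H_k$ is regular then $\lambda=d_k$, which is a rational function of $k$. Each of $|S_k|$ and $|T_k|$ is at most $(1+o(1))d_k$, so both equal $d_kk^{o(1)}$. If $d_k$ is unbounded, both sizes tend to infinity and every $K_{t,t}$ appears. This proves (iii).

For (ii), fix a root of $G$. Some vertex of $S_k$ is the image of the root under at least $d_k^{|V(G)|-1}k^{-o(1)}$ homomorphisms, and by transitivity so is every vertex. Thus the ratio of $p(G;k)$ to $Nd_k^{|V(G)|-1}$ lies between $k^{-o(1)}$ and $1$. It is a rational function of $k$, so it tends to a positive limit.
\end{proof}

\subsection{Strongly regular graphs}\label{sec:srg}

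A $d$-regular graph on $m$ vertices is \emph{strongly regular} if any two adjacent vertices have $a$ common neighbours and any two distinct non-adjacent vertices have $\mu$ common neighbours, for some $a$ and $\mu$. It is \emph{primitive} if it and its complement both have diameter $2$. The others are the graphs $jK_q$ and their complements.

A primitive strongly regular graph has eigenvalues $d>r>0>-t$, where $d$ is simple and
\begin{equation}\label{eq:srg}
rt=d-\mu,\qquad r-t=a-\mu,\qquad\mu(m-d-1)=d(d-a-1).
\end{equation}
Unless $d=(m-1)/2$, the numbers $r$ and $t$ are integers and $t\ge2$; see~\cite{BVM}.

We use the following weakened form of a theorem of Neumaier~\cite{Neumaier}. \emph{If a primitive strongly regular graph has integer eigenvalues, then $\mu\le t^3(2t-3)$. If moreover $r>t^2(\mu+1)$, then it is the block graph of a Steiner system $S(2,t,q)$ or of a transversal design $TD(t,q)$.} The vertices of a block graph are the blocks, and two distinct blocks are adjacent when they meet. For $t=2$ these graphs are the triangular graph $L(K_q)$ and the rook's graph $L(K_{q,q})$.

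\begin{thm}\label{thm:srg}
For a family $\mathcal{H}$ of pairwise non-isomorphic strongly regular graphs, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal{H}$ can be partitioned into finitely many strongly polynomial subsequences.
\item[(ii)] All but finitely many members of $\mathcal{H}$ are of the form $jK_q$, $L(K_q)$ or $L(K_{q,q})$, or are complements of such graphs.
\end{itemize}
\end{thm}
\begin{proof}
The graphs listed in (ii) form six strongly polynomial sequences~\cite[Section~3]{GGN}, and any single graph forms a constant sequence. So (ii) implies (i).

For the converse, suppose that a strongly polynomial sequence has strongly regular terms $H$, none of them listed in (ii), with $m=|V|\to\infty$. These graphs are primitive. Complementation preserves strong polynomiality, so we may assume that $d\le(m-1)/2$. We use the conventions of Section~\ref{sec:conv}. Since $H$ has diameter $2$, we have $d\ge\sqrt{m-1}$.

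\medskip\noindent
\emph{Step 1. The ratio $d/m$ is negligible.}
We use an observation of Babai~\cite{Babai}. The symmetric difference of the neighbourhoods of two distinct vertices has one of two sizes, according as the vertices are adjacent or not. Since $H$ and its complement have diameter $2$, each size is at most twice the other. The average size over all ordered pairs is $2d(1-d/m)>d$. So both sizes exceed $d/2$.

Apply Lemma~\ref{lem:partition}(i) to $E$, with the uniform distribution and $\eps=d/2m$. No two vertices can be close to the same $z_j$. Hence $m\le(2md^{-1}\log m)^b$, and $d/m$ is negligible.

\medskip\noindent
\emph{Step 2. The graph $H$ is a block graph with $3\le t\le m^{o(1)}$.}
By Step~1 the eigenvalues are integers. By~\eqref{eq:srg}, $\mu/d$ is negligible and $t\le r+\mu$. Corollary~\ref{cor:spectrum} shows that $\max(r,t)/d$ is substantial. Hence $r/d$ is substantial, and
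$$r\ge m^{1/2-o(1)},\qquad t\le d/r\le m^{o(1)}.$$
By Neumaier's theorem $H$ is the block graph of a Steiner system or a transversal design with blocks of size $t$. We have excluded $t=2$.

In both kinds of design, two points lie in at most one block, and every point lies in $R=d/t+1\ge m^{1/2-o(1)}$ blocks. Every point is joined by a block to at least half of all the points. A block not containing a given point meets at most $t$ of the blocks through that point.

\medskip\noindent
\emph{Step 3. Such block graphs violate Theorem~\ref{thm:growth}.}
Put $s=C_1+1$ and fix a block $B_0$. For a block $x$ and points $y_1,\ldots,y_s$, let $f(x,y_1,\ldots,y_s)$ be the number of sequences of blocks $B_0,B_1,\ldots,B_s=x$ such that
\begin{itemize}
\item $B_i$ and $B_j$ are adjacent if and only if $|i-j|=1$;
\item $y_j\in B_i$ if and only if $i=j$, for $0\le i\le s$ and $1\le j\le s$.
\end{itemize}
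The blocks in such a sequence are distinct, so non-consecutive ones are disjoint. We apply Lemma~\ref{lem:grid} to $f$, with $Y_1,\ldots,Y_s$ independent uniformly random points.

To check condition (i) of the lemma, fix $x$ and all the points except $y_j$. For $1\le i<j$, the block $B_i$ contains $y_i$ and meets $B_{i-1}$, so it has at most $t$ choices given $B_{i-1}$. Likewise, for $j<i<s$, the block $B_i$ has at most $t$ choices given $B_{i+1}$. If $j=s$ then $B_j=x$. Otherwise $B_j$ meets the two disjoint blocks $B_{j-1}$ and $B_{j+1}$, and has at most $t^2$ choices. Since $y_j\in B_j$, at most $t^{s+1}$ values of $y_j$ make $f$ non-zero. There are at least $R$ points, so (i) holds with $\eps=m^{-1/2+o(1)}$.

To check condition (ii), fix $t+2$ blocks through each point. A block contains the point if and only if it is adjacent to at least $t+1$ of them. This is a Boolean combination of $t+2$ adjacencies. So if each $y_j$ ranges over $n$ points, the functions $f(\cdot,y_1,\ldots,y_s)$ lie in a space $U_1(\{E\},D,A)$ with $D=O(t)$ and $|A|=O(nt)$. By Theorem~\ref{thm:growth}, (ii) holds with $\rho=m^{o(1)}n^{C_1}$.

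Taking $n=\lceil m^{1/4s}\rceil$, we conclude that a sequence $B_0,\ldots,B_s$ as above exists only with negligible probability.

On the other hand, we can build such a sequence one block at a time. Start with any point $z_0\in B_0$. Suppose that $B_0,\ldots,B_{j-1}$ have been chosen, together with a point $z_{j-1}\in B_{j-1}$ that lies in no earlier block and, if $j>1$, differs from $Y_{j-1}$. With probability at least $1/2$, the point $Y_j$ is distinct from $z_{j-1}$ and is joined to it by a block $B_j$. Given this, $B_j$ is uniform among the $R$ blocks through $z_{j-1}$. At most $1+st$ of these blocks equal $B_{j-1}$ or meet one of $B_0,\ldots,B_{j-2}$, and any other choice extends the sequence correctly. Since $t\ge3$, we can then pick $z_j\in B_j\setminus\{z_{j-1},Y_j\}$, and this point lies in no earlier block.

Each stage succeeds with probability at least $1/3$. So the sequence exists with probability at least $3^{-s}$, which is a contradiction.
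\end{proof}

\begin{remark}
Unlike Theorem~\ref{thm:main}, this result concerns the terms themselves and does not extend to their induced subgraphs. The graph of any Latin square of order $k$ is an induced subgraph of the complement of $K_k\times K_k\times K_k$, and these complements form a strongly polynomial sequence.
\end{remark}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses polynomiality only through Proposition~\ref{prop:early} and Theorem~\ref{thm:growth}. Both depend on the polynomials being valid at small indices. So the method does not apply to the wider class of sequences whose homomorphism numbers are only eventually polynomial.

We have not obtained a full classification of strongly polynomial sequences. Our results suggest that, as far as induced subgraphs are concerned, the known constructions may already produce everything.

\begin{problem}\label{prob:order}
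Is the class of induced subgraphs of the terms of a strongly polynomial sequence always order-defined? That is, can the vertices of each term be given tuples of rational numbers, of bounded length, so that adjacency is a fixed Boolean combination of comparisons between their entries?
\end{problem}

By~\cite{BCSTT}, a positive answer would imply that an induced subgraph on $m$ vertices with no $K_{t,t}$ has at most $m^{1+o(1)}$ edges, for each fixed $t$. Theorem~\ref{thm:main} stops short of this. It excludes walks that mix to within a factor $m^{o(1)}$ in a bounded number of steps. It does not exclude walks for which $\tr P^{2L}=m^{\delta_L+o(1)}$ with $\delta_L$ positive and tending to zero. A natural next step is therefore the following.

\begin{problem}
Can the exponent $\delta$ in Theorem~\ref{thm:main} be chosen independently of $L$?
\end{problem}

\end{document}
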